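\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\newcommand{\SOAlg}{\mathbf{SO}}
\newcommand{\Res}{\mathbf{Res}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
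\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Quasi-arithmetic lattices from one congruence class]{Quasi-arithmetic lattices in $\PO(n,1)$\\ from one congruence class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasi-arithmetic group, hyperbolic lattice, reflection, commensurability}
\subjclass[2020]{22E40 (primary), 20H10, 11F06 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of Thomson's theorem that every admissible quadratic form of signature $(n,1)$, $n\geq 2$, yields infinitely many commensurability classes of properly quasi-arithmetic lattices in $\PO(n,1)$. The lattices are obtained by reflecting in hyperplanes whose normal vectors lie in one explicit congruence class, and they are told apart by the primes in their denominators. We also give a direct proof of the companion theorem that Gromov--Piatetski-Shapiro lattices are not quasi-arithmetic.
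\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and discussion}

The results are stated in \S\ref{sec:summary}. We begin by describing the existing proofs and what is different here.

Vinberg \cite{Vin67} called a lattice quasi-arithmetic if it meets the requirements for arithmeticity with rational points in place of integral ones. Thomson \cite{Tho} proved that in $\PO(n,1)$ this is a strictly weaker condition for every $n\geq2$. He also showed that the non-arithmetic lattices of Gromov and Piatetski-Shapiro \cite{GPS} fail to satisfy it.

Thomson's examples are the manifolds with short systole of Agol \cite{Agol} and Belolipetsky and Thomson \cite{BT}. One takes two nearby rational hyperplanes, finds by a separation lemma \cite[Lemma~3.1]{BT} an arithmetic manifold in which their images are embedded and disjoint, cuts along both, and doubles. Generators for the resulting group are found from a graph of groups. Non-arithmeticity comes from a lower bound for arithmetic systoles, and the number of commensurability classes from Margulis' commensurator theorem.

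The closest earlier work to ours is that of Mila \cite{Mila18}. He replaced the last two steps by showing that the product of the two reflections can have non-integral trace, and by using the trace ring of Vinberg \cite{Vin71}. His argument keeps the two cuts, the separation lemma and the computation of generators. It is carried out for the standard form over $\Q$ and for some forms over real quadratic fields.

We use Mila's idea of detecting denominators, but simplify the construction in two ways. First, there is a single family of hyperplanes, given by an explicit congruence class, and their disjointness is a consequence of the parallelogram law. No separation lemma is needed. Second, the role of the second cut is taken by a central symmetry that preserves the family. Its product with \emph{any} of the reflections is non-integral, so we never have to control which hyperplanes are adjacent. No manifolds are glued, and the only substantial theorem used is that of Borel and Harish-Chandra. The proof treats all admissible forms at once, isotropic or not.

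The use of congruences to make hyperplanes disjoint goes back to Millson \cite{Mil}; see also \cite[2.8]{GPS} and \cite[Lemma~10]{MV}. Lemma~\ref{lem:lattice} below is the classical ping-pong argument for reflections, and is the group-theoretic form of doubling.

\subsection{Definitions and standard facts}\label{sec:defs}

Throughout, $n\geq2$ and $G=\PO(n,1)$ is the isometry group of $\Hyp^n$, with identity component $G^\circ$. Commensurability is understood up to conjugation in $G$.

\begin{definition}
A linear algebraic $\Q$-group $\G$ is \emph{admissible} if there is a surjective homomorphism of Lie groups $\phi\colon\G(\R)^\circ\to G^\circ$ with compact kernel. A lattice $\Gamma<G$ is \emph{quasi-arithmetic} if, for some such $\G$ and $\phi$, a finite-index subgroup of $\Gamma$ lies in $\phi(\G(\Q)\cap\G(\R)^\circ)$. It is \emph{arithmetic} if, for some such $\G$ and $\phi$, it is commensurable with $\phi(\G(\Z)\cap\G(\R)^\circ)$. A quasi-arithmetic lattice that is not arithmetic is \emph{properly quasi-arithmetic}.
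\end{definition}

\subsubsection{Quadratic forms}
Let $K\subset\R$ be a totally real number field with ring of integers $\Int_K$, and let $f$ be a quadratic form on $K^{n+1}$, with bilinear form $(\cdot,\cdot)$. The pair $(K,f)$ is \emph{admissible} if $f$ has signature $(n,1)$ and $f^\sigma$ is definite for every embedding $\sigma\colon K\to\R$ other than the identity.

We take $\Hyp^n$ to be one sheet of the hyperboloid $f=-1$. For a subring $R\subseteq\R$, let $\Orth'_f(R)$ be the group of matrices in $\GL_{n+1}(R)$ that preserve $f$ and this sheet. Thus $G=\Orth'_f(\R)$. A vector $w$ with $f(w)>0$ defines a hyperplane $H_w=w^\perp\cap\Hyp^n$, the reflection in which is
\begin{equation}\label{eq:refl}
r_w(x)=x-\frac{2(x,w)}{f(w)}\,w .
\end{equation}
The group $\Res_{K/\Q}(\SOAlg_f)$ is admissible, so every lattice contained in $\Orth'_f(K)$ is quasi-arithmetic. We use two standard facts.
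\begin{itemize}
\item The group $\Orth'_f(\Int_K)$ is a lattice in $G$ \cite{BHC}.
\item If $\Gamma<G$ is discrete, then the points $z\in\Hyp^n$ with trivial stabiliser are dense. For such $z$, the Dirichlet domain
\[ D=\{x: d(x,z)<d(x,\gamma z)\text{ for all }\gamma\in\Gamma\smallsetminus\{1\}\} \]
is a convex open fundamental domain for $\Gamma$ \cite[\S6.6]{Rat}.
\end{itemize}

\subsubsection{Denominators}
For $\Gamma<G$, let $\Pi(\Gamma)$ be the set of rational primes $p$ such that, for some $\gamma\in\Gamma$, an eigenvalue of $\Ad\gamma$ is not integral over the local ring $\Z_{(p)}$. A number is integral as soon as one of its positive powers is, so \emph{$\Pi(\Gamma)$ is a commensurability invariant}.

Moreover, \emph{$\Pi(\Gamma)$ is empty when $\Gamma$ is arithmetic}. Indeed, if $\gamma\in\G(\Z)\cap\G(\R)^\circ$, then conjugation by $\gamma$ on the ambient matrix algebra is given by an integer matrix, and $\Ad\phi(\gamma)$ is a subquotient of this map.

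Finally, the adjoint representation of $\Orth'_f(\R)$ is the exterior square of the standard one. So if $\gamma$ has eigenvalues $\mu_0,\dots,\mu_n$, then $\Ad\gamma$ has eigenvalues $\mu_k\mu_l$ with $k<l$.

\subsection{Statement of results}\label{sec:summary}

All three statements below are due to Thomson \cite{Tho}. Our main purpose is to prove the first, which we do in \S\ref{sec:main}.

\begin{theorem}\label{thm:main}
Let $(K,f)$ be any admissible pair. Then $\SOAlg_f(K)$ contains properly quasi-arithmetic lattices of $\PO(n,1)$ belonging to infinitely many commensurability classes.
\end{theorem}

The second is proved in \S\ref{sec:GPS}, independently of the first.

\begin{theorem}\label{thm:GPS}
No Gromov--Piatetski-Shapiro lattice is quasi-arithmetic.
\end{theorem}

Since quasi-arithmeticity depends only on the commensurability class, we obtain the third.

\begin{corollary}
For each $n\geq2$, infinitely many commensurability classes of non-arithmetic lattices in $\PO(n,1)$ contain no Gromov--Piatetski-Shapiro lattice.
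\end{corollary}

\section{Lattices from a congruence class}\label{sec:main}

We first write down a family of disjoint hyperplanes, then build a lattice from it, and then compute one trace.

\subsection{Constructing the hyperplanes}

Scaling $f$ and changing basis over $K$ do not affect $\SOAlg_f(K)$. We may therefore assume that, in the basis $e_0,\dots,e_n$,
\[ f=-ax_0^2+x_1^2+a_2x_2^2+\dots+a_nx_n^2 \]
with $a,a_i\in\Int_K$ positive. Then $f^\sigma$ is positive definite for $\sigma\neq\mathrm{id}$. Let $o\in\Hyp^n$ be the point on the line $\R e_0$. The central symmetry about $o$ is $\iota=\operatorname{diag}(1,-1,\dots,-1)$.

Let $j\geq 2$ be an integer, and put
\[ t=j!,\qquad c=t^2-a . \]
We take $j$ so large that $a$ divides $t$ in $\Int_K$ and $t^2>2|\sigma(a)|$ for all $\sigma$. Every conjugate of the algebraic integer $c/a=t^2/a-1$ then has absolute value greater than $1$. Hence $c/a$ lies in some prime ideal $\fp$ of $\Int_K$, above a rational prime $p$. Since $c/a\equiv-1\pmod t$, we have $t\notin\fp$, and so
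\begin{equation}\label{eq:prime}
c\in\fp,\qquad 2a\notin\fp,\qquad p>j .
\end{equation}

Define
\[ S=\bigl\{w\in\Int_K^{n+1} : f(w)=c,\ \ w\equiv e_0+te_1 \!\!\pmod{2t},\ \ w_0\notin\fp\bigr\}. \]
This set contains $e_0+te_1$. Let $\Lambda$ be its stabiliser in $\Orth'_f(\Int_K)$. Then $\Lambda$ contains the principal congruence subgroup of level $2tp$, so it is a lattice. It also contains $\iota$, because $-t\equiv t\pmod{2t}$.

\begin{lemma}\label{lem:disjoint}
The family $\HH=\{H_w:w\in S\}$ is locally finite. Its members are pairwise disjoint, and none contains $o$.
\end{lemma}

\begin{proof}
We have $\sinh^2 d(o,H_w)=aw_0^2/c$, which is non-zero. A bound on this distance bounds $w_0$, and then the equation $f(w)=c$ bounds $w$. The other conjugates of $w$ are always bounded, as the forms $f^\sigma$ are definite. Only finitely many integral vectors satisfy these bounds, so $\HH$ is locally finite.

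Suppose that distinct members $H_w$ and $H_{w'}$ share a point $x$. The vectors $w\pm w'$ are non-zero and lie in the positive definite space $x^\perp$. Thus $f(w+w')$ and $f(w-w')$ are totally positive, and their sum is $4c$. The algebraic integer $k=f\bigl((w-w')/2t\bigr)$ therefore satisfies
\[ 0<\sigma(k)<\sigma(c)/t^2<2\qquad\text{for all }\sigma . \]
All conjugates of $k-1$ lie in $(-1,1)$, so $k=1$. But $k<c/t^2<1$.
\end{proof}

\subsection{Constructing the lattices}

\begin{lemma}\label{lem:lattice}
Let $\Lambda<G$ be a lattice, and let $\HH$ be a locally finite $\Lambda$-invariant family of pairwise disjoint hyperplanes. Let $P$ be a component of $\Hyp^n\smallsetminus\bigcup\HH$, with stabiliser $\Lambda_P$ in $\Lambda$. Call $H\in\HH$ a \emph{wall} if it meets $\overline P$. Then the group $\Gamma$ generated by $\Lambda_P$ and the reflections $r_H$ in the walls is a lattice.
\end{lemma}

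\begin{proof}
By local finiteness, $P$ is open and its boundary lies in the union of the walls. For a wall $H$, let $B_H$ be the open half-space bounded by $H$ that does not contain $P$. Of two distinct walls $H$ and $H'$, each lies on the same side of the other as $P$. Hence $r_H$ maps both $P$ and $B_{H'}$ into $B_H$. By induction,
\[ r_{H_1}\cdots r_{H_m}(P)\subseteq B_{H_1}\qquad\text{if $m\geq1$ and $H_i\neq H_{i+1}$ for all $i$.} \]
As $\Lambda_P$ permutes the walls, every element of $\Gamma\smallsetminus\Lambda_P$ is such a word times an element of $\Lambda_P$. It therefore moves $P$ off itself. Since $P$ is open and $\Lambda_P$ is discrete, $\Gamma$ is discrete.

Let $D$ be a Dirichlet domain for $\Gamma$ centred at a point $z\in P$. Each wall $H$ is the bisector of $z$ and $r_Hz$, so it misses $D$. As $D$ is connected, $D\subseteq P$. If $\gamma\in\Lambda$ and $\gamma D$ meets $D$, then $\gamma P=P$, so $\gamma\in\Gamma$ and hence $\gamma=1$. Thus $D$ injects into $\Lambda\backslash\Hyp^n$, and $\vol(D)<\infty$.
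\end{proof}

Apply this to the family of Lemma~\ref{lem:disjoint}, taking for $P$ the component that contains $o$. Call the resulting lattice $\Gamma_j$.

\subsection{Proper quasi-arithmeticity of the lattices}

\begin{proposition}\label{prop:primes}
The lattice $\Gamma_j$ lies in $\Orth'_f(K)$. The set $\Pi(\Gamma_j)$ is finite and contains $p$.
\end{proposition}

\begin{proof}
Let $N$ be the norm of $c$. By \eqref{eq:refl}, the generators of $\Gamma_j$ lie in $\Orth'_f(\Int_K[1/N])$. So all eigenvalues are integral over $\Z[1/N]$, and $\Pi(\Gamma_j)$ consists of divisors of $N$.

Since $P\neq\Hyp^n$, there is a wall $H_w$, with $w\in S$. Since $\iota\in\Lambda$ fixes $o$, it lies in $\Lambda_P$. Hence $g=\iota r_w$ belongs to $\Gamma_j$. Let $E$ be the plane spanned by $e_0$ and $w$. On $E^\perp$, which has dimension $n-1\geq1$, we have $g=-1$. On $E$, the map $g$ is a product of two reflections, so its eigenvalues there have the form $\lambda^{\pm1}$. From
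\[ g(e_0)=e_0+\frac{2aw_0}{c}\,(2w_0e_0-w),\qquad g(w)=w-2w_0e_0 \]
we read off
\[ \lambda+\lambda^{-1}=2+\frac{4aw_0^2}{c}. \]
This has negative valuation at $\fp$, by \eqref{eq:prime} and the condition $w_0\notin\fp$. So one of $-\lambda$ and $-\lambda^{-1}$ is not integral over $\Z_{(p)}$, and both are eigenvalues of $\Ad g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lattice $\Gamma_j\cap G^\circ$ lies in $\SOAlg_f(K)$, so it is quasi-arithmetic. It is not arithmetic, because $\Pi(\Gamma_j)\neq\emptyset$. Each set $\Pi(\Gamma_j)$ is finite and contains a prime greater than $j$. The commensurability invariant $\Pi$ therefore takes infinitely many values on these lattices.
\end{proof}

\begin{remark}
Lemma~\ref{lem:lattice} also recovers the quasi-arithmeticity of the manifolds of \cite{BT}. Take for $\HH$ the lifts of the two hypersurfaces along which one cuts. Then $\Gamma<\Orth'_f(K)$, and the double of the piece $\Lambda_P\backslash\overline P$ is the quotient of $\Hyp^n$ by the index-two subgroup of $\Gamma$ in which the reflection words have even length.
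\end{remark}

\section{Gromov--Piatetski-Shapiro lattices}\label{sec:GPS}

The principle behind Theorem~\ref{thm:GPS} is that a Zariski-dense subgroup determines the rational structure. It is well known \cite{Vin71}, \cite[1.6]{GPS}, and it also underlies Thomson's proof and the later results on gluings in \cite{Mila19,BGV}. We give a direct argument, which covers every admissible group $\G$ and every $n\geq2$.

\subsection{The hybrid construction}

Let $(K,f_1)$ and $(K,f_2)$ be admissible pairs, with $f_1$ and $f_2$ not similar over $K$. Take arithmetic manifolds defined by these forms, cut them along isometric totally geodesic hypersurfaces, and glue the pieces together. The fundamental group $\Gamma<G^\circ$ of the resulting manifold is a \emph{Gromov--Piatetski-Shapiro lattice}. The fundamental groups of the two pieces are Zariski dense in $G^\circ$ \cite[0.1, 1.7]{GPS}.

Realise $G$ on a fixed real quadratic space $(V,q)$ of signature $(n,1)$. What we need from the construction is the following. For $i=1,2$ there is a $K$-structure $V_i\subset V$, with $q|_{V_i}\cong f_i$, that is preserved by a Zariski-dense subgroup $\Delta_i<\Gamma$. The same then holds for every finite-index subgroup of $\Delta_i$.

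\subsection{Failure of quasi-arithmeticity}

Let $\fh\subset\End(V)$ be the Lie algebra of $G$, a simple real Lie algebra. Let $\fh_i$ be the $K$-form of $\fh$ consisting of the elements that map $V_i$ into itself.

\begin{proposition}\label{prop:same}
If $\Gamma$ is quasi-arithmetic, then $\fh_1=\fh_2$.
\end{proposition}

\begin{proof}
Take $\G$ and $\phi$ as in the definition. After passing to finite-index subgroups, each $\delta\in\Delta_i$ has a lift $\tilde\delta\in\G(\Q)\cap\G(\R)^\circ$. Let $\fg_\Q$ be the Lie algebra of $\G$ over $\Q$. Let $\pi\colon\fg_\C\to\fh_\C$ be the complexification of $d\phi$, and let $\fc$ be its kernel. A connected Lie group acts on a compact connected normal subgroup by inner automorphisms. Hence $\G(\R)^\circ$ acts on $\fc$ through a bounded group.

An automorphism $\tau\in\Aut(\C/K)$ induces semilinear Lie algebra automorphisms $\tau_0$ of $\fg_\C=\fg_\Q\otimes_\Q\C$ and $\tau_i$ of $\fh_\C=\fh_i\otimes_K\C$. For $\delta\in\Delta_i$, they commute with $\Ad\tilde\delta$ and $\Ad\delta$ respectively. Thus
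\[ \theta=\tau_i^{-1}\pi\tau_0\colon\fg_\C\to\fh_\C \]
is a surjective $\C$-linear homomorphism satisfying $\theta\circ\Ad\tilde\delta=\Ad\delta\circ\theta$.

It follows that $\Ad\Delta_i$ is bounded on the ideal $\theta(\fc)$, and so also on its complex conjugate. If this ideal were non-zero, the two would span $\fh_\C$, since $\fh$ is simple. The infinite discrete group $\Delta_i$ would then be bounded, which is impossible.

Hence $\theta=\beta\pi$ for an automorphism $\beta$ of $\fh_\C$ that commutes with $\Ad\Delta_i$. By Zariski density, $\beta$ commutes with every $\ad X$. This means that $\ad(\beta X)=\ad X$, so $\beta=1$.

We have shown that $\tau_1\pi=\pi\tau_0=\tau_2\pi$, and so $\tau_1=\tau_2$. This proves the proposition, because $\fh_i$ is the set of points fixed by $\tau_i$ for all $\tau\in\Aut(\C/K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GPS}]
Given an orthogonal basis $v_0,\dots,v_n$ of $V_i$, the maps
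\[ X_{kl}(x)=(x,v_k)v_l-(x,v_l)v_k \]
lie in $\fh_i$. For distinct $k,l,m$ we have $X_{kl}X_{lm}(x)=q(v_l)(x,v_m)v_k$. Since $n\geq2$, these products give all the off-diagonal matrix units, up to scalars. So $\fh_i$ generates $\End_K(V_i)$ as an associative $K$-algebra.

Suppose that $\Gamma$ is quasi-arithmetic. By Proposition~\ref{prop:same}, $\End_K(V_1)$ and $\End_K(V_2)$ are the same subalgebra $A$ of $\End(V)$. The image of a rank-one element of $A$ is a real line containing non-zero vectors $y\in V_1$ and $\mu y\in V_2$, for some $\mu\in\R$. Then $V_2=A\mu y=\mu V_1$. Consequently $\mu^2\in K$ and $f_2\cong\mu^2f_1$, contrary to the assumption that the forms are not similar.
\end{proof}

\end{document}
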